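# A reflection proof of the Bressoud–Göllnitz–Gordon identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bressoud–Göllnitz–Gordon identities in the full form obtained by Layne, Marshall, Sadowski and Shambaugh, which covers every "shelf" and the "ghost series". Each generating function is written as one sum over $\mathbb Z$, namely a theta series with a finite product inserted. The required recurrence holds because a single weight changes sign under $n\mapsto -j-n$. The only result quoted is Jacobi's triple product identity.

## 1. Introduction

### The theorem

Fix $k\ge2$ and put $K=k-1$. For a partition, let $f_m$ be the multiplicity of the part $m$, with $f_0=0$. Let $V(t)$ be the number of odd parts not exceeding $2t$.

For $j\ge0$ and $0\le g\le K$, let $\mathcal B_j(g)$ be the set of partitions such that:

- **(a)** all parts exceed $2j$, and no odd part is repeated;
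- **(b)** $f_{2j+1}+f_{2j+2}\le K-g$;
- **(c)** for every $t\ge0$ we have $f_{2t}+f_{2t+1}+f_{2t+2}\le K$, and equality implies
$$tf_{2t}+(t+1)(f_{2t+1}+f_{2t+2})\equiv Kj+K-g+V(t)\pmod 2. \tag{1}$$

For $1\le g\le K$, define $\tilde{\mathcal B}_j(g)$ in the same way, with $1$ added to the right side of (1). Write $B_j(g)$ and $\tilde B_j(g)$ for the generating functions $\sum q^{|\lambda|}$ of these sets. The parameters $J$ and $i$ of [9] are our $j$ and $g+1$.

We use the notation $(a;q)_n=\prod_{t=0}^{n-1}(1-aq^t)$ and its usual extension to several arguments. For $j\ge0$ and $n,g\in\mathbb Z$, put
$$P_j(n)=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}\prod_{t=1}^{j}\frac{1-q^{4(n+t)}}{(1+q^{2t})(1+q^{2(n+t)-1})},$$
$$T_j(g)=\sum_{n\in\mathbb Z}(-1)^n q^{(2K+1)n^2+2(Kj+g)n}P_j(n). \tag{2}$$
The order of $P_j(n)$ in $q$ is at least $-O(|n|)$, so all our sums converge as formal Laurent series. The notation $A\equiv B\pmod{q^N}$ means $A-B\in q^N\mathbb Q[[q]]$.

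**Theorem 1.** *For all $j\ge0$ and $0\le g\le K$, we have $B_j(g)=T_j(g)$. In particular, for $1\le i\le k$,*
$$B_0(i-1)=\frac{(-q;q^2)_\infty\,(q^{2k-2i+1},q^{2k+2i-3},q^{4k-2};q^{4k-2})_\infty}{(q^2;q^2)_\infty}. \tag{3}$$

Equations (3) are the Bressoud–Göllnitz–Gordon identities. Starting from these products, Layne, Marshall, Sadowski and Shambaugh [9] recursively define series $G_\ell$ and ghost series $\tilde G_\ell$. We recall the recursion in Section 3. Their main result [9, Theorems 6.3 and 6.4] is the following.

**Theorem 2.** *For all $j\ge0$,*
$$G_{Kj+g+1}=B_j(g)\quad(0\le g\le K),\qquad \tilde G_{Kj+g+1}=\tilde B_j(g)\quad(1\le g\le K).$$

### Previous proofs

The identities are due to Bressoud [5]. The simplest earlier proof I know is that of Corteel, Lovejoy and Mallet [6], which follows the $q$-difference method of Rogers, Selberg and Andrews [1, Chapter 7]. It has four stages:

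1. Prove a contiguous relation for a three-variable well-poised series $\tilde H_{k,i}(a;x;q)$. The standard verification splits the series in two, shifts the index in one half, and recombines the $q$-Pochhammer symbols.
2. Deduce three recurrences for a second series $\tilde J_{k,i}$.
3. Show that certain overpartition counts satisfy the same recurrences.
4. Specialize, translate overpartitions into partitions, and convert the one-sided series into a theta series.

The proof in [9] obtains closed forms by a double induction with long computations of the kind in stage 1. It then inverts the recursion using matrices, interprets the matrix entries by eight partition conditions, and passes to a limit.

Other methods have been applied to neighbouring identities. Kurşungöz [8] constructs the series for related partition and overpartition identities from their recurrences. He, Wang and Zhao [7] prove an overpartition analogue using Bailey pairs and Göllnitz–Gordon markings. Barman, Ghosh and Singh [3] treat the family of modulus $4k$ by commutative algebra, quoting the necessary limit theorem from the earlier motivated proof of that family.

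### What is new

The contribution is the proof. The overall plan, a common recurrence followed by uniqueness, is classical, and we use it in the form given by Andrews and Baxter [2]. The simplifications are in the two parts that carry the work.

- **The hypergeometric computation is replaced by a symmetry.** In the bilateral form (2), both $T_{j-1}$ and $T_j$ are, term by term, sums against the same weight. This weight is visibly odd under a reflection, and the recurrence follows together with its boundary cases. No splitting, shifting and recombining is needed. At $j=0$ the sum is already the theta series.
- **The parity condition is handled by one rounding rule.** This gives one recurrence for all $k$ and $g$. It needs no overpartitions, matrices or auxiliary partition classes. The ghost series play no part in the proof of Theorem 1, and their interpretation follows afterwards.

The sum (2) is equivalent to the known one-sided formula, as Section 4 shows. Relations (7)–(9) below correspond to specializations of the relations for $\tilde H$ and $\tilde J$ in [6]. To my knowledge, their derivation from (2) by one reflection is new. Bilateral sums and their symmetries have simplified other Rogers–Ramanujan proofs, notably Paule's [11]. Rounded multiplicities appear in Lovejoy [10] and are implicit in [9, Proposition 6.1].

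## 2. Proof of Theorem 1

We show that both $X=B$ and $X=T$ satisfy, for $j\ge1$ and $0\le g\le K$,
$$X_{j-1}(g)=\sum_{e=0}^{1}\ \sum_{f=0}^{K-g-e}q^{(2j-1)e+2jf}\,X_j(h), \tag{4}$$
where $h$ is $f$ rounded up to the parity of $K-g-e$:
$$h\in\{f,f+1\},\qquad h\equiv K-g-e\pmod 2.$$
Note that $0\le h\le K-g-e\le K$. In Steps 1–3 we fix $j\ge1$ and put $x=q^{2j}$.

### Step 1. The partitions satisfy (4)

When equality holds in (c), the left side of (1) is $(t+1)K-f_{2t}$. So (1) may be replaced by
$$f_{2t}\equiv g+K(t-j)+V(t)\pmod 2. \tag{5}$$
Given (a) and (b), condition (c) is automatic for $t\le j$. Indeed, equality then forces $t=j$ and $g=0$, and both sides of (5) vanish.

Let $\lambda$ satisfy conditions (a) and (b) of $\mathcal B_{j-1}(g)$. Such a partition consists of $e\le1$ parts $2j-1$, then $f\le K-g-e$ parts $2j$, and an arbitrary partition $\mu$ with parts exceeding $2j$ and no repeated odd part. We claim that
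$$\lambda\in\mathcal B_{j-1}(g)\iff\mu\in\mathcal B_j(h). \tag{6}$$

For $t\ge j$ we have $V_\lambda(t)=e+V_\mu(t)$. Since $g+K+e\equiv h\pmod 2$, the congruence required of $\lambda$ is
$$f_{2t}\equiv h+K(t-j)+V_\mu(t)\pmod 2.$$
For $t>j$, condition (c) for $\lambda$ is therefore condition (c) for $\mu$. For $t=j$, it says that $f+f_{2j+1}+f_{2j+2}\le K$, with equality allowed only if $h=f$. This means $f_{2j+1}+f_{2j+2}\le K-h$, which is condition (b) for $\mu$. This proves (6), and hence (4) for $B$.

### Step 2. The reflection

For $n,r\in\mathbb Z$, define
$$w(n)=(-1)^nq^{(2K+1)n^2+2(Kj+1)n}\frac{P_{j-1}(n)}{1+q^{2n+2j-1}},\qquad H(r)=\sum_{n\in\mathbb Z}w(n)\,q^{-2rn}.$$
Up to a factor independent of $n$, the weight $w(n)$ equals
$$(-1)^n\,q^{(2K+1)n(n+j)}\ \frac{\prod_{t=1}^{j-1}\bigl(q^{-2(n+t)}-q^{2(n+t)}\bigr)}{\prod_{t=1}^{j}\bigl(q^{1-n-t}+q^{n+t}\bigr)}.$$
To check this, factor the first monomial out of each bracket and use $(2K+1)j-2(j-1)+j=2(Kj+1)$.

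Now replace $n$ by $-j-n$. This fixes $n(n+j)$ and reverses the order of the factors in each product. It also negates each of the $j-1$ numerator factors, and multiplies $(-1)^n$ by $(-1)^j$. Hence $w(-j-n)=-w(n)$, and so
$$H(-r)=-x^{-r}H(r). \tag{7}$$

### Step 3. The series satisfy (4)

By definition, the $n$th terms of $T_{j-1}(g)$ and $(1+x)T_j(h)$ are, respectively,
$$w(n)\,q^{-2(K+1-g)n}(1+q^{2j-1}q^{2n})\qquad\text{and}\qquad w(n)\,q^{2(h-1)n}(1-x^2q^{4n}).$$
Summing the first gives, for every integer $g$,
$$T_{j-1}(g)=H(K+1-g)+q^{2j-1}H(K-g). \tag{8}$$
Summing the second gives $(1+x)T_j(h)=H(1-h)-x^2H(-1-h)$. By (7), this is
$$H(h+1)-H(h-1)=(x^{h-1}+x^h)\,T_j(h). \tag{9}$$

By (7) we have $H(0)=0$ and $H(-1)=-x^{-1}H(1)$. So (9) at $h=0$ gives $H(1)=T_j(0)$. From these two initial values, (9) telescopes to
$$H(r)=\sum_{f=0}^{r-1}x^f\,T_j(h)\qquad(r\ge0),$$
where $h$ is $f$ rounded up to the parity of $r-1$. Substituting this into (8) gives (4) for $T$.

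### Step 4. Uniqueness

The weight $w(n)$ vanishes for $-j<n<0$, and the reflection exchanges $n\ge0$ with $n\le-j$. Hence
$$H(r)=\sum_{n\ge0}w(n)\bigl(q^{-2rn}-q^{2r(n+j)}\bigr). \tag{10}$$
Let $1\le r\le K+1$. Each term with $n\ge1$ has order at least $(2K+1)n^2+2K(j-1)n>2j$. The term with $n=0$ is
$$(1-x^r)\,\frac{(-q^{2j+1};q^2)_\infty}{(q^{2j};q^2)_\infty}.$$
Thus $H(r)\equiv1\pmod{q^{2j}}$, and (8) gives $T_{j-1}(g)\equiv1\pmod{q^{2j-1}}$ for $0\le g\le K$. Since $j\ge1$ was arbitrary, this and condition (a) show that
$$T_N(h)\equiv1\equiv B_N(h)\pmod{q^{2N+1}}\qquad(N\ge0,\ 0\le h\le K).$$

Now take any $j\ge0$ and $N>j$. By (4), the difference $T_j(g)-B_j(g)$ is a $\mathbb Z[q]$-linear combination of the differences $T_N(h)-B_N(h)$. It is therefore divisible by $q^{2N+1}$ for every such $N$, so it is zero.

Finally, Jacobi's triple product identity [1, Theorem 2.8] states that
$$\sum_{n\in\mathbb Z}(-1)^nz^nQ^{n^2}=(Q/z,\,zQ,\,Q^2;Q^2)_\infty.$$
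With $Q=q^{2k-1}$ and $z=q^{2i-2}$, it turns $T_0(i-1)$ into the product (3). ∎

## 3. Proof of Theorem 2

Write $G_j(g)=G_{Kj+g+1}$ and $\tilde G_j(g)=\tilde G_{Kj+g+1}$. In [9, Section 2], $G_0(i-1)$ is defined as the product in (3). The other series are defined, for $j\ge1$ and $x=q^{2j}$, by
$$
\begin{aligned}
G_{j-1}(K)&=G_j(0),\\
\tilde G_{j-1}(K)&=G_j(1),\\
G_{j-1}(K-m)-\tilde G_{j-1}(K-m+1)&=x^{m}\bigl(G_j(m)+q^{-1}G_j(m-1)\bigr)&&(1\le m\le K),\\
\tilde G_{j-1}(K-m+1)-G_{j-1}(K-m+2)&=x^{m-1}\bigl(G_j(m)+q^{-1}G_j(m-1)\bigr)&&(2\le m\le K).
\end{aligned}\tag{11}
$$

Given the series $G_{j-1}(g)$, this system has at most one solution. The first line gives $G_j(0)$. Adding the third line to the second (if $m=1$) or to the fourth (if $m\ge2$) eliminates the ghost and determines $G_j(m)$ from $G_j(m-1)$. The third line then gives the ghosts. Since $G_0(g)=B_0(g)$ by Theorem 1, it suffices to show that $B$ and $\tilde B$ satisfy (11).

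Apply Step 1 with $g=K-m$. The sets
$$\mathcal B_{j-1}(K-m),\qquad\tilde{\mathcal B}_{j-1}(K-m+1),\qquad\mathcal B_{j-1}(K-m+2),$$
whenever defined, have the same conditions (a) and (c). Their conditions (b) say that $e+f$ is at most $m$, $m-1$ and $m-2$, respectively. So each left side of (11) counts the members of $\mathcal B_{j-1}(K-m)$ with one fixed value $s=e+f$. The four lines are the cases
$$s=m=0,\qquad s=m-1=0,\qquad s=m\ge1,\qquad s=m-1\ge1.$$
In each case the rounded value is $h=m-e$. By (6), the generating function of these members is
$$x^s\bigl(B_j(m)+q^{-1}B_j(m-1)\bigr),$$
where the second term, which comes from $e=1$, is absent if $s=0$. This is the right side of (11). ∎

## 4. Complements

Nothing in this section is needed for Theorems 1 and 2.

**The intermediate theorems of [9].** The "Empirical Hypothesis" [9, Theorems 4.1 and 4.4] says that $G_j(g)$ and $\tilde G_j(g)$ are congruent to $1$ modulo $q^{2j+1}$. This is immediate from Theorem 2 and condition (a).

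The closed forms [9, Theorem 3.1] also follow. Use (7), (8), (10) and (11) with $j+1$ in place of $j$, so that now $x=q^{2j+2}$, and put $Z=q^{2(2n+j+1)}$. Substituting (10) into (8) gives
$$T_j(g)=\sum_{n\ge0}\frac{(-1)^nq^{(2K+1)n^2+2(Kj+g)n}P_j(n)}{1+q^{2n+2j+1}}\Bigl(1-Z^{K+1-g}+q^{2n+2j+1}(1-Z^{K-g})\Bigr). \tag{12}$$
This is the formula of [9] for $G_j(g)$, because for $n\ge0$
$$\frac{P_j(n)}{1+q^{2n+2j+1}}=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}\cdot\frac{(-q^{2j+2};q^2)_n\,(q^{2n+2};q^2)_j}{(-q^2;q^2)_n\,(-q^{2n+1};q^2)_{j+1}}.$$

For the ghosts, (7) and (8) give $T_j(K+1)=-q^{-1}T_j(K)$. With this, (11) yields
$$(1+x)\tilde G_j(g)=T_j(g-1)+xT_j(g+1)\qquad(1\le g\le K).$$
The bracket in (10) is $\phi_r=\alpha^r-\beta^r$, where $\alpha=q^{-2n}$ and $\beta=xq^{2n}$. It satisfies $\phi_{r+1}+x\phi_{r-1}=(\alpha+\beta)\phi_r$. So $\tilde G_j(g)$ is obtained by multiplying the $n$th term of (12) by $q^{-2n}(1+Z)/(1+x)$. This is the formula of [9] for the ghost series.

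**Counting odd parts.** The series of [6] carry a further parameter, which here corresponds to the number of odd parts. The same proof handles it. For $m\in\mathbb Z$, put
$$R(m)=\prod_{t\ge m}\frac{1+yq^{2t+1}}{1+q^{2t+1}},\qquad \rho_j(n)=\frac{R(-n)R(n+j)}{R(0)}\in\mathbb Z[y][[q]].$$
Multiply $w(n)$ and the $n$th term of $T_j(g)$ by $\rho_j(n)$. This factor is invariant under $n\mapsto-j-n$, so (7), (9) and (10) are unchanged. Since
$$\rho_{j-1}(n)=\rho_j(n)\,\frac{1+yq^{2n+2j-1}}{1+q^{2n+2j-1}},$$
the coefficient $q^{2j-1}$ in (8) becomes $yq^{2j-1}$, and the summand in (4) gains the factor $y^e$. Step 4 still applies because $\rho_j(0)\equiv1\pmod{q^{2j+1}}$. The modified $T_j(g)$ therefore counts $\mathcal B_j(g)$ with $y$ marking the odd parts.

For $y=0$ we have $\rho_0(n)=q^{n^2}/(-q;q^2)_\infty$. The triple product then gives Bressoud's identities of modulus $2k$ [4], in base $q^2$.

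## References

1. G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.
2. G. E. Andrews and R. J. Baxter, A motivated proof of the Rogers–Ramanujan identities, *Amer. Math. Monthly* 96 (1989), 401–409.
3. R. Barman, A. Ghosh and G. Singh, On the Göllnitz–Gordon–Andrews identities via commutative algebra, arXiv:2602.02189.
4. D. M. Bressoud, A generalization of the Rogers–Ramanujan identities for all moduli, *J. Combin. Theory Ser. A* 27 (1979), 64–68.
5. D. M. Bressoud, Analytic and combinatorial generalizations of the Rogers–Ramanujan identities, *Mem. Amer. Math. Soc.* 24 (1980), no. 227.
6. S. Corteel, J. Lovejoy and O. Mallet, An extension to overpartitions of the Rogers–Ramanujan identities for even moduli, *J. Number Theory* 128 (2008), 1602–1621.
7. T. Y. He, A. Y. F. Wang and A. X. H. Zhao, The Bressoud–Göllnitz–Gordon theorem for overpartitions of even moduli, *Taiwanese J. Math.* 21 (2017), no. 6; arXiv:1702.08621.
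8. K. Kurşungöz, Bressoud style identities for regular partitions and overpartitions, arXiv:1409.5221.
9. J. Layne, S. Marshall, C. Sadowski and E. Shambaugh, Ghost series and a motivated proof of the Bressoud–Göllnitz–Gordon identities, arXiv:2311.01992.
10. J. Lovejoy, Partitions with rounded occurrences and attached parts, *Ramanujan J.* 23 (2010), 307–313.
11. P. Paule, On identities of the Rogers–Ramanujan type, *J. Math. Anal. Appl.* 107 (1985), 255–284.
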